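# Cube-root retardation and Painlevé-II cascade of the phase-suppressed Peregrine breather

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Peregrine breather launched without its phase profile has been observed to focus late, yet with nearly the exact Peregrine shape. Here we prove and quantify this behavior for the focusing nonlinear Schrödinger equation (NLSE) when the launching distance $L$ is large. Up to and through its first focus, the wave is uniformly within $O(L^{-1/3})$ of an exact Peregrine breather retarded by $s_*(3L/8)^{1/3}$. The constant $s_*$ is the first pole of a Painlevé-II function, and $0.69<s_*<0.87$. This function has infinitely many poles, and each of them produces a Peregrine breather. One closed formula describes the envelope at the peaks and between them. The results also hold for partial phase suppression and for a class of inputs characterized only by a complex singularity.

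## I. Introduction

The Peregrine breather [1] is the basic model of a rogue wave on a plane-wave background. Its generation requires a prescribed amplitude and a prescribed phase. Chabchoub, Waseda, Klein, Trillo and Onorato [2] removed the phase, both in a wave tank and in simulations. They found that the focusing is retarded and that the focused wave is nevertheless locally a Peregrine soliton. In longer simulations, a cascade of similar peaks followed. Their work gives no law for the retardation and no derivation of these effects.

The available theory concerns other regimes. For periodic inputs, the dependence of the focusing distance on the initial condition is well understood [3]. Bertola and Tovbis [4] proved that Peregrine solitons form at the poles of a Painlevé-I function near a semiclassical gradient catastrophe, but the inputs of [2] are not semiclassical. The long-distance limit for a fixed localized perturbation is known [5], including Painlevé-II corrections at the edges of the oscillation wedge [6], but it does not describe the first peaks.

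The closest NLSE result is that of Yang and Yang [7]. They showed that exact rational solutions with a large internal parameter split into Peregrine solitons at the roots of the Yablonskii–Vorob'ev polynomials, which belong to Painlevé II with integer parameter. Their proof uses explicit determinants, which are unavailable for a phase-suppressed input. For the Korteweg–de Vries equation, formal matched asymptotics [8] show that complex double poles of the data break up according to decreasing tritronquée solutions of Painlevé II.

The aim of this paper is to solve the phase-suppressed Cauchy problem, radiation included, with error bounds. The relevant Painlevé parameter turns out to be $(\sqrt5-1)/2$, so that the finite patterns of [7] are replaced by an infinite one. We use the idea of Bilman and Miller [9] of replacing the Jost solutions near the branch points by entire solutions. The main additional step is to normalize these solutions at a *complex* time, close to the singularity of the input.

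## II. Localized envelopes and launching conditions

With $x$ the propagation distance and $t$ the retarded time, the normalized NLSE and the Peregrine breather read

$$iq_x+\tfrac12q_{tt}+(|q|^2-1)q=0,\qquad q_P(x,t)=1-\frac{4(1+2ix)}{1+4x^2+4t^2}. \tag{1}$$

We launch at $x=-L$ and retain a fraction $\kappa>-1$ of the phase:

$$q(-L,t)=|q_P(-L,t)|\,e^{i\kappa\arg q_P(-L,t)}. \tag{2}$$

The exact breather has $\kappa=1$, and the phase-suppressed input of [2] has $\kappa=0$. We set

$$\ell=(3L/8)^{1/3},\qquad s=\frac{x-it}{\ell},\qquad \mu=\frac{1+\kappa}{2}.$$

Only a few properties of (2) are needed. Write $q(-L,t)=Ae^{i\varphi}$ with $A,\varphi$ real for real $t$, and put

$$w_\pm=A-1\pm\tfrac i2\varphi_t,\qquad d=\min_\pm|L\pm it|.$$

We call a family of inputs *admissible with strength* $\mu>0$ if two conditions hold. First, $A-1$ and $\varphi$ are analytic in the strip $|\mathrm{Im}\,t|\le L-\ell$, and are $O(t^{-2})$ there for each fixed $L$. Second, with $C$ independent of $L$,

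$$|w_\pm|\le \frac C{d^2}\ \text{ in the strip},\qquad \int_{\mathrm{Im}\,t=L-\ell}\Big|w_+-\frac{\mu}{(L+it)^2}\Big|\,|dt|\le\frac CL. \tag{3}$$

The input (2) is admissible. Indeed, $q_P(-L,t)$ and its conjugate equal $(t^2+L_\pm^2)/(t^2+L_0^2)$, where $L_0^2=L^2+\frac14$ and $L_\pm^2=(L\pm i)^2+\frac14$. Thus $L_\pm=L_0\pm i+O(L^{-2})$. Factoring the quadratics and expanding their logarithms gives, in the strip,

$$w_\pm=\frac{1\pm\kappa}{2(L+it)^2}+\frac{1\mp\kappa}{2(L-it)^2}+O(L^{-1}d^{-2}+d^{-4}),$$

which implies (3). Another admissible input is the pure phase modulation $A=1$, $\varphi=4\mu L/(L^2+t^2)$.

## III. Analytical results

### A. Peregrine solitons at Painlevé poles

Let $H(\omega)$, $\omega\ge0$, be the solution of

$$H'=\omega^2\big(\langle H,H\rangle-H\big),\quad H(0)=\mu,\qquad \langle H,H\rangle=\frac6{\omega^3}\int_0^\omega v(\omega-v)H(v)H(\omega-v)\,dv. \tag{4}$$

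For sufficiently negative $\mathrm{Re}\,s$, define

$$h(s)=-\int_0^\infty e^{\omega s}H(\omega)\,d\omega. \tag{5}$$

We shall show that $h$ extends meromorphically to the plane, that all its poles are simple with residue one, and that

$$h'''+6h'^2=(sh)',\qquad h=\mu/s+O(s^{-2})\quad(\mathrm{Re}\,s\to-\infty). \tag{6}$$

This is a form of Painlevé II. Let $\nu(\nu+1)=2\mu$ and $N=s/2-2h'$. Then (6) gives the Painlevé-XXXIV equation $2NN''=N'^2+4N^3-2sN^2-(\nu+\frac12)^2$. Hence $y=(N'-\nu-\frac12)/(2N)\sim-\nu/s$ solves $y''=2y^3+sy+\nu$. The exact breather has $\nu=1$, $H=1$ and $h=1/s$. The phase-suppressed breather has $\nu=(\sqrt5-1)/2$.

**Theorem 1.** *Take an admissible family and fix $X>0$. For large $L$, the solution exists on $-L\le x\le X\ell$ and has the following properties.*

*(i) Uniformly for $s$ in any fixed compact subset of $\mathrm{Re}\,s\le X$, poles included,*

$$q(x,t)=1-4\,\frac{|h(s)|^2+2i\ell\,\mathrm{Re}\,h(s)}{4\ell^2+|h(s)|^2}+O\!\left(\frac{\min(\ell,\,1+|h(s)|)}{\ell^2}\right). \tag{7}$$

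*(ii) There is an $X_0$, independent of $L$, such that $q=1+O(1/\ell)$ uniformly for $|s|\ge X_0$ and $-L\le x\le X\ell$.*

The main term of (7) is a Lipschitz function of $h/\ell$. Near a pole $s_j=(x_j-it_j)/\ell$ we have $h=(s-s_j)^{-1}+O(1)$. Therefore, in a fixed $s$-neighborhood of each pole,

$$q(x,t)=q_P(x-x_j,\,t-t_j)+O(L^{-1/3}). \tag{8}$$

In particular, every peak has amplification three and phase shift $\pi$, up to $O(L^{-1/3})$.

### B. Retardation of the focusing

**Theorem 2.** *The function $h$ has exactly one pole $s_*$ of smallest real part. It is real, and*

$$s_*\le c_0\ln(1/\mu),\qquad c_0=4\cdot3^{-4/3}\,\Gamma(2/3)=1.251\ldots \tag{9}$$

*If $\mu<1$, then $s_*>0$. For the phase-suppressed value $\mu=\frac12$,*

$$0.69<\ln2\le s_*\le c_0\ln 2<0.87. \tag{10}$$

*If $\mu$ is not an integer, $h$ has infinitely many poles. Finally, there is a $\delta>0$ such that, for every admissible family,*

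$$\sup_{-L\le x\le(s_*+\delta)\ell}\ \sup_{t\in\mathbb R}\ \big|q(x,t)-q_P(x-s_*\ell,\,t)\big|=O(L^{-1/3}). \tag{11}$$

The maximum of $|q_P|$ is nondegenerate. By (11), the first focus therefore moves from $x=0$ to

$$D=s_*(3L/8)^{1/3}+O(L^{-1/6}). \tag{12}$$

A phase deficit ($\kappa<1$) retards the focusing, and a phase excess ($\kappa>1$) advances it.

## IV. Spectral evolution analysis

We use the standard local theory (see [10] for $1+H^n$; weights follow by commuting $t$ with the equation). An input with $(1+|t|)\partial_t^j(q-1)\in L^2$ for all $j$ has a unique solution in the same class, which continues as long as $\sup|q|$ is bounded. We prove all estimates on the part of $[-L,X\ell]$ where the solution exists. They give $|q|\le4$, so that part is the whole interval.

Below, $R$ is a large constant depending on $X$, and $L\to\infty$ after $R$ is fixed. Constants in bounds of the form $C/R$ do not depend on $R$.

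### A. Scattering data

The Zakharov–Shabat system is

$$\Psi_t=\begin{pmatrix}-i\lambda&q\\-\bar q&i\lambda\end{pmatrix}\Psi.$$

We parametrize it by

$$\lambda=i\frac{1+k^2}{1-k^2},\qquad p=\frac{2k}{1-k^2},\qquad\theta=p\,[t+\lambda(x+L)],\qquad m(k)=\binom{1+k}{k-1}.$$

For $q=1$, the vector $e^\theta m(k)$ solves the Lax pair. We recall the following facts [9,11].

- There are simultaneous solutions $\Psi^l$ and $\Psi^r$ of the Lax pair, asymptotic to $e^\theta m$ as $t\to-\infty$ and $t\to+\infty$. They are analytic for $\mathrm{Re}\,p>0$ and $\mathrm{Re}\,p<0$, respectively, and continuous up to the boundary away from $k=0,\pm1,\infty$.
- On $\mathrm{Re}\,p=0$ one has $\Psi^l(k)=a\Psi^r(k)+b\Psi^r(-k)$. The coefficients are independent of $x$ and $t$, and $a$ is analytic for $\mathrm{Re}\,p>0$.
- As $k\to\pm1$, both $a-1$ and $\Psi^{l,r}e^{-\theta}-m$ are $O(1/\lambda)$. As $k\to-1$ along the real axis, $\Psi_1^{l,r}e^{-\theta}/(1+k)\to q$.

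At $x=-L$, write $\Psi=e^{i\varphi\sigma_3/2}e^{pt}[c_+m(k)+c_-m(-k)]$. Substitution gives

$$\begin{aligned}\partial_tc_+&=\tfrac12\big[kw_-(c_+-c_-)-k^{-1}w_+(c_++c_-)\big],\\ \partial_tc_-+2pc_-&=\tfrac12\big[kw_-(c_+-c_-)+k^{-1}w_+(c_++c_-)\big].\end{aligned} \tag{13}$$

The Jost solutions have $(c_+,c_-)\to(1,0)$ at their respective ends. On horizontal lines, the exponential kernels of the Volterra equations for (13) have modulus at most one. The Neumann series therefore continue the Jost solutions analytically to the strip. For $R/(2\ell)\le|k|\le2\ell/R$, they give

$$|c_+-1|+|c_-|\le C\,\frac{|k|+|k|^{-1}}{L-|\mathrm{Im}\,t|}. \tag{14}$$

The same bound holds for $|a-1|$ and, on $\mathrm{Re}\,p=0$, for $|be^{-2pt}|$. In particular, $a=1+O(1/R)$ has no zeros in this annulus. Taking $\mathrm{Im}\,t=\pm(L-\ell)$ gives

$$|b|\le C(|k|+|k|^{-1})\,\ell^{-1}e^{-2|p|(L-\ell)}. \tag{15}$$

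We now define a sectionally analytic solution $\Psi$ of the Lax pair.

- In the annulus, take $\Psi^l/a$ for $\mathrm{Re}\,p>0$ and $\Psi^r$ for $\mathrm{Re}\,p<0$.
- For $|k|<R/(2\ell)$, take the solution with $(c_+,c_-)=(1,0)$ at $x=-L$ and at a base point $t_0=i(L+\ell\sigma_0)$ of the strip. Unless stated otherwise, $\sigma_0=-1$.
- For $|k|>2\ell/R$, use the symmetry $\Psi(k^*)=k^*\big(-\overline{\Psi_2(k)},\overline{\Psi_1(k)}\big)^T$, where $k^*=-1/\bar k$. The Jost solutions also obey this symmetry.

Put $F=\Psi_1e^{-\theta}$ and $G=-\Psi_2e^{-\theta}$. Both satisfy the same scalar jump relation,

$$J_F:=F_+-F_-=\beta(k)F_-(k)+r(k)F_-(-k). \tag{16}$$

On $\mathrm{Re}\,p=0$, the $+$ side is $\mathrm{Re}\,p>0$, and $\beta=0$, $r=(b/a)e^{-2\theta}$. On the two circles, the $+$ side is the annulus. On the small circle,

$$\beta=c_+(t_0)/a-1,\qquad r=c_-(t_0)\,e^{-2(\theta-pt_0)}/a, \tag{17}$$

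where $c_\pm$ belong to the adjacent Jost solution, and $a$ is omitted for $\mathrm{Re}\,p<0$. All contours are oriented with the $+$ side on the left.

Set $\xi=2i\ell k$ and $\tilde\xi=i\ell p=\xi/(1-k^2)$. The part of the contour with $|k|\le\frac12$ then lies on

$$\Gamma=\{|\xi|=R\}\cup\{\xi\in\mathbb R:|\xi|\ge R\}.$$

We have the exact identity

$$\theta-pt_0=\tilde\xi\,(s-\sigma_0)+\frac{2ipk^2(x+L)}{1-k^2}. \tag{18}$$

For $x=O(\ell)$, the last term is $-\frac43\xi^3+O(\ell^{-2}|\xi|^5)$. This is the origin of the scale $\ell$.

On the rays, $|\lambda|\le1-|k|^2$ and $|k|\le|p|\le2|k|$. Hence, for $-L\le x\le X\ell$,

$$|r|\le \frac{C}{|\xi|}\,e^{-2|p|(L-\ell)-2\mathrm{Re}\,\theta}\le\frac C{|\xi|}\,e^{2(X+1)|\xi|-\frac23|\xi|^3}. \tag{19}$$

On the positive ray $\mathrm{Re}\,\theta\ge0$, so there $|r|\le Ce^{-c\ell^2\xi}$. On the middle part of the contour, $\frac12<|k|<2$, we have $|\mathrm{Im}\,\lambda|\le\frac35$ and $|p|\ge\frac45$. There (15) gives

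$$|r|\le Ce^{-|p|L/2}. \tag{20}$$

### B. The limit problem

In (13), replace $w_-$ by zero and $w_+/k$ by $2\mu/[p(L+it)^2]$, and set $t=i(L+\ell\sigma)$. Then $Y=e^{\tilde\xi\sigma}(c_++c_-)$ solves a Bessel equation, and $Y_\sigma=\tilde\xi e^{\tilde\xi\sigma}(c_+-c_-)$. Writing $\xi$ for $\tilde\xi$ in this subsection, we have

$$Y_{\sigma\sigma}=\Big(\xi^2+\frac{2\mu}{\sigma^2}\Big)Y,\qquad Y=\sqrt{-2\xi\sigma/\pi}\;K_{\nu+1/2}(-\xi\sigma),$$

with $\mathrm{Re}\,\sigma<0$ and $|\arg\xi|\le\pi$. Standard Bessel formulas [12] give

$$Y=e^{\xi\sigma}\Big[1-\frac{\mu}{\xi\sigma}+O\big((\xi\sigma)^{-2}\big)\Big],\qquad|\arg(-\xi\sigma)|\le\tfrac{3\pi}2-\epsilon, \tag{21}$$

$$Y(\xi e^{i\pi})-Y(\xi e^{-i\pi})=S\,Y(\xi),\qquad S=-2i\sin\pi\nu. \tag{22}$$

Thus $Y$ is the left Jost solution for $\mathrm{Im}\,\xi>0$ and the right one for $\mathrm{Im}\,\xi<0$, and $a=1$.

Put $\vartheta=\xi s-\frac43\xi^3$. The limiting jump coefficients are $r=Se^{-2\vartheta}$ on the negative ray and $r=0$ on the positive ray. On the circle they are $\beta=c_+-1$ and $r=c_-e^{2\xi\sigma_0-2\vartheta}$.

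Let $B(s)$ be the operator on the right of (16) with these coefficients. Let $\mathcal C$ be the Cauchy transform on $\Gamma$. Its boundary value $\mathcal C_-$ is bounded on $L^2(\Gamma)$, with norm independent of $R$. The function $f=1+\mathcal CJ$ satisfies the limiting jump relation exactly when

$$T(s)J=B(s)1,\qquad T=I-B\mathcal C_- .$$

We solve this equation in $\mathcal H=L^2(\Gamma,e^{|\xi|-R}|d\xi|)$, whose norm is denoted $\|\cdot\|$. For now we define

$$h=\Lambda(T^{-1}B1),\qquad\Lambda(J)=\frac1{2\pi i}\int_\Gamma J\,d\xi, \tag{23}$$

so that $f=1-h/\xi+O(\xi^{-2})$. In Sec. IV D we identify (23) with (5).

**A contour-free description.** In the manner of [13], let

$$\mathcal W=\{U(\xi^2)\,Y(\sigma_0)+V(\xi^2)\,Y_\sigma(\sigma_0):\ U,V\text{ entire}\}.$$

Given $\psi\in\mathcal W$, set $f=\psi e^{-\vartheta}$ outside the circle and $f=(U+\xi V)e^{\xi\sigma_0-\vartheta}$ inside. This $f$ satisfies the jump relation.

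For the converse, consider the pairing

$$W(\psi,\chi)=\frac{\psi(\xi)\chi(-\xi)-\psi(-\xi)\chi(\xi)}{2\xi},\qquad W(Y,Y_\sigma)=-1.$$

It recovers $U$ and $V$ from any solution of the jump relation, and the relation says that they continue across $\Gamma$. On $\mathcal W$, the pairing is minus the determinant of the coefficient pairs, so it is entire.

The space $\mathcal W$ does not depend on $R$ or $\sigma_0$, because the transfer matrix of the Bessel equation is entire in $\xi^2$. It is invariant under multiplication by $\xi^2$. It is also invariant under $\xi\partial_\xi$, because $\xi Y_\xi=\sigma Y_\sigma$.

By (22) and the cubic decay of $e^{-2\vartheta}$, the rays may be rotated by any angle smaller than $\pi/6$. Consequently the expansion of $f$ in $1/\xi$ holds uniformly for $|\arg\xi|\le\pi$ and may be differentiated.

**Solvability.** Let $E=e^{\eta(\vartheta+\xi)}$. Here $\eta$ is a smooth, even, compactly supported cutoff with values in $[0,1]$. It equals one on the circle and wherever $\mathrm{Re}(\vartheta+\xi)<0$ on the negative ray.

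By (14), $EBE^{-1}\mathcal C_-$ has norm $O(1/R)$ on $\mathcal H$. The commutator $[E,\mathcal C_-]$ is Hilbert–Schmidt on $L^2(\Gamma)$. So $ETE^{-1}$ is an invertible operator plus a compact one, and $T(s)$ is an entire Fredholm family of index zero.

For $\mathrm{Re}\,s$ large and negative, we describe the same problem with $\sigma_0=s$ and a circle of radius one. We rotate the rays by $\pm\pi/12$ so that (21) applies uniformly. On the circle, $\beta=-\mu/(\xi s)+O(s^{-2})$ and $r=O(s^{-2})$. On the rays, $r$ is exponentially small. The Neumann series gives unique solvability and

$$h=\mu/s+O(|s|^{-2})\quad\text{uniformly in a left half-plane}. \tag{24}$$

By the analytic Fredholm theorem, $T^{-1}$ and $h$ are meromorphic in the plane.

**The differential equation.** Where $T$ is invertible, any $\chi\in\mathcal W$ with $\chi e^{-\vartheta}=O(1/\xi)$ vanishes. Let $\psi=fe^\vartheta$ and $u=-2h'$. Applying this principle to $\psi_{ss}-(\xi^2+u)\psi$ gives

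$$\psi_{ss}=(\xi^2+u)\psi,\qquad\text{that is,}\qquad f_{ss}+2\xi f_s=uf. \tag{25}$$

Using (25) twice, we find

$$\big[\xi\psi_\xi-(s+2u-4\xi^2)\psi_s+u'\psi\big]e^{-\vartheta}=\xi f_\xi-sf_s-3uf_s+f_{sss}.$$

The right side is $O(1/\xi)$, so it vanishes. Its $1/\xi$ coefficient is the equation in (6). Balancing $h'''$ against $6h'^2$ shows that every pole of $h$ is simple with residue one.

**The resolvent at a pole.** Suppose $T(s_0)$ is not invertible. We claim that $h$ has a pole at $s_0$, and that $T^{-1}$ has a simple pole there with a residue of rank one.

A nonzero kernel element gives $0\ne\chi\in\mathcal W$ with $\chi e^{-\vartheta}=O(1/\xi)$ at $s_0$. Liouville's theorem gives $W(\psi,\psi_s)=-1$. If $h$ were regular at $s_0$, then so would be $\psi$, by (25). The entire functions $W(\chi,\psi)$ and $W(\chi,\psi_s)$ would decay and hence vanish, forcing $\chi=0$. So $h$ has a pole.

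Now $u=2(s-s_0)^{-2}+O(1)$, and (25) yields

$$\psi=\sum_{j\ge-1}\psi_j(s-s_0)^j,\qquad\psi_0=0,\qquad\psi_{-1}e^{-\vartheta}\sim-1/\xi.$$

The constant term of $W(\psi,\psi_s)$ gives $3W(\psi_{-1},\psi_2)=-1$. The pairing $W(\chi,\psi_{-1})$ decays, so it vanishes, and $\chi=-3W(\chi,\psi_2)\,\psi_{-1}$. The factor is entire and bounded, hence constant. The kernel is therefore one-dimensional.

Suppose $T^{-1}$ had a multiple pole. There would be an analytic $J(s)$ with $J(s_0)\ne0$ and $TJ=O((s-s_0)^2)$. Then $\chi=e^\vartheta\mathcal CJ$ and $\chi_s$ would both lie in $\mathcal W$ at $s_0$, with $\chi=c\psi_{-1}$ and $\chi_se^{-\vartheta}\to-c\ne0$. The entire function $W(\chi_s,\psi_{-1})$ would be asymptotic to $-c/\xi^2$, which is impossible. The pole is thus simple, and its residue maps into the kernel. This proves the claim.

### C. Reconstruction of the envelope

Let $B_L$ be the exact operator (16) on $\Gamma$, extended by zero for $|k|>\frac12$.

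By (3), the replacement made in (13) changes its coefficients by $O(|\xi|/\ell^2)$ in $L^1$ on the line $\mathrm{Im}\,t=L-\ell$. Hence $c_\pm$, $a$ and $be^{-2pt}$ differ from their Bessel values at $\tilde\xi$ by $O(|\xi|/\ell^2)$, uniformly along that line. Combine this with (18), (19) and the bound on the positive ray. For bounded $s$, we obtain

$$\text{the coefficients of }B_L-B(s)\text{ are }O(\ell^{-2}e^{-|\xi|}). \tag{26}$$

The function $F-(1+k)$ vanishes at $k=\pm1$ and is $O(k)$ at infinity. Therefore

$$F(k)=1+k+\frac{1-k^2}{2\pi i}\int\frac{J_F(k')\,dk'}{(1-k'^2)(k'-k)}, \tag{27}$$

and likewise for $G$, with $1-k$ in place of $1+k$.

Let $\mathcal I_F$ and $\mathcal I_G$ denote the contributions of $|k'|\le\frac12$. By symmetry, the part $|k'|\ge2$ contributes $k\,\overline{\mathcal I_G(k^*)}$ to $F$ and $-k\,\overline{\mathcal I_F(k^*)}$ to $G$. Indeed, these functions have the required jumps, zeros and growth.

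From now on, $J_F$ and $J_G$ denote the densities restricted to $|k|\le\frac12$. Put

$$M=\|J_F\|+\|J_G\|,\qquad\alpha_{F,G}=\frac{i}{2\ell}\Lambda(J_{F,G}).$$

On the middle part of the contour, (20) makes $r/(1-k^2)^2$ exponentially small. By (16), (27) and the $L^2$ bound for the Cauchy transform, this part contributes $O(e^{-cL}(1+M))$. For the other two parts, we use

$$\frac{1-k^2}{(1-k'^2)(k'-k)}=\frac1{k'-k}+\frac{k'+k}{1-k'^2},\qquad k\,\overline{\mathcal I_G(k^*)}=\bar\alpha_G+O(\ell^{-3}|\xi|^2M).$$

The jump relations and the formula $q=\lim_{k\to-1}F/(1+k)$ become

$$\begin{aligned}J_F&=B_L(1+\bar\alpha_G+\mathcal C_-J_F)+O(\ell^{-1}+\ell^{-2}M),\\J_G&=B_L(1-\bar\alpha_F+\mathcal C_-J_G)+O(\ell^{-1}+\ell^{-2}M),\end{aligned} \tag{28}$$

$$q=1+2(\bar\alpha_G-\alpha_F)+O\big(\ell^{-2}(1+M)\big). \tag{29}$$

The errors in (28) are measured in $\mathcal H$.

**Proof of Theorem 1(i).** By continuity, we may assume that $s$ is not exactly a pole. By (26) and (28),

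$$TJ_F=(1+\bar\alpha_G)B1+e_F,\qquad TJ_G=(1-\bar\alpha_F)B1+e_G,$$

where $\|e_{F,G}\|\le C(\ell^{-1}+\ell^{-2}M)$. Put $\zeta=ih/(2\ell)$ and $|\alpha|=|\alpha_F|+|\alpha_G|$.

Away from the poles, $T^{-1}$ is bounded and $M=O(1)$. Applying $\Lambda T^{-1}$ gives, up to $O(\ell^{-2})$,

$$\alpha_F=\zeta(1+\bar\alpha_G),\qquad\bar\alpha_G=\bar\zeta(1-\alpha_F). \tag{30}$$

Near a pole, let $v$ span the range of the residue of $T^{-1}$. Then $\Lambda(v)\ne0$, because $h$ has a pole. Each density is a multiple of $v$ plus $O(1+|\alpha|+\|e_{F,G}\|)$. Hence

$$M\le C(1+\ell|\alpha|),\qquad\|e_{F,G}\|\le C\ell^{-1}(1+|\alpha|).$$

Since $\|T^{-1}\|\le C|h|$ near the pole, applying $\Lambda T^{-1}$ now gives

$$\begin{pmatrix}1/\zeta&-1\\1&1/\bar\zeta\end{pmatrix}\binom{\alpha_F}{\bar\alpha_G}=\binom11+O\big(\ell^{-1}(1+|\alpha|)\big).$$

The matrix is $(1+|\zeta|^{-2})^{1/2}$ times a unitary matrix. Therefore $|\alpha|\le C\min(1,|\zeta|)$, and $(\alpha_F,\bar\alpha_G)$ is within $O(\ell^{-1}\min(1,|\zeta|))$ of the solution of (30). That solution is

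$$\alpha_F=\frac{\zeta(1+\bar\zeta)}{1+|\zeta|^2},\qquad\bar\alpha_G=\frac{\bar\zeta(1-\zeta)}{1+|\zeta|^2}.$$

In both cases, (29) gives $q=1-4(|\zeta|^2+i\,\mathrm{Im}\,\zeta)/(1+|\zeta|^2)$ with the error stated in (7).

**Proof of Theorem 1(ii).** It suffices to choose the base point so that $B_L\mathcal C_-$ has norm $O(1/R)$ on $\mathcal H$. Then (28) gives $M=O(1)$, and (29) gives $q-1=O(1/\ell)$. The rays are controlled by (19), and $\beta$ by (14). It remains to bound $r$ on the circle.

If $\mathrm{Re}\,s\le-X_1$, take $\sigma_0=s$, so that $\mathrm{Im}\,t_0=L+x$. Equations (14) and (18) give $|r|\le Ce^{CR^3}/X_1$. This is below $1/R$ for large $X_1$.

If $-X_1\le\mathrm{Re}\,s\le X$, take $\sigma_0=-1+i\,\mathrm{Im}\,s$. Then

$$\theta-pt_0=\xi(\mathrm{Re}\,s+1)-\tfrac43\xi^3+O(\ell^{-2}).$$

This is bounded on the circle. On a fixed arc around $\xi=-R$ its real part is positive, so $|r|\le C/R$ there. On the rest of the circle, (21) shows that the Bessel value of $c_-$ tends uniformly to zero as $|\mathrm{Im}\,s|\to\infty$. The exact value differs from it by $O(\ell^{-2})$. This completes the proof.

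### D. The first pole

By (24), the function (23) has a representation (5) in which $H$ is continuous and exponentially bounded, with $H(0)=\mu$. Under this transform, (6) becomes

$$\omega H'+\omega^3H=6(\omega H)*(\omega H),$$

which is (4). Its integral form is

$$H(\omega)=\mu e^{-\omega^3/3}+\int_0^\omega v^2e^{-(\omega^3-v^3)/3}\langle H,H\rangle(v)\,dv. \tag{31}$$

This Volterra equation has a unique solution, so the two definitions of $h$ agree. Its right side is monotone on nonnegative functions. Thus $H>0$, and comparison with sub- and supersolutions applies.

Let $s_*$ be the abscissa of convergence of (5). Landau's theorem [14] states that a finite abscissa of convergence of the Laplace transform of a nonnegative function is a singular point. So if $s_*$ is finite, it is a pole of smallest real part.

**Upper bound.** Comparing power series shows that

$$n(\omega)=e^{-\omega^3/3}+\frac43\,\omega\int_0^\omega ve^{-v^3/3}dv=\sum_{j\ge0}\frac{j+1}{1-3j}\,\frac{(-\omega^3/3)^j}{j!}$$

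solves the linear problem

$$n'=\frac{12}{\omega}\int_0^\omega v(\omega-v)\,n(v)\,dv-\omega^2n,\qquad n(0)=1.$$

The inequality $e^z\ge1+z$ then shows that $\mu^{n(\omega)}$ is a subsolution of (4). Since $n\sim c_0\omega$, the bound $H\ge\mu^n$ proves (9).

**Lower bounds.** For $\mu<1$, the constant $\mu$ is a supersolution, so $H\le\mu$. The function $Q=e^{\varrho\omega}H$ satisfies

$$Q'=\varrho Q+\omega^2(\langle Q,Q\rangle-Q). \tag{32}$$

Fix $c\in(\mu,1)$. At a first point where $Q=c$, we would have $\omega\ge\varrho^{-1}\ln(c/\mu)$ and $Q'\le c[\varrho-(1-c)\omega^2]$. For small $\varrho>0$ this is negative, a contradiction. Hence $Q$ is bounded and $s_*\ge\varrho>0$.

For $\mu=\frac12$, take $\varrho=\ln2$. Inserting $\langle H,H\rangle\le\frac14$ into (31) gives

$$Q\le 2^{\omega-2}\big(1+e^{-\omega^3/3}\big).$$

This bound increases with $\omega$, because

$$\frac{\omega^2}{1+e^{\omega^3/3}}\le\frac{\omega^2}{1+e\,\omega^3/3}<0.57<\ln2.$$

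At $\omega=1.8$ the bound is below $0.996$. A first point with $Q=1$ would therefore have $\omega>1.8$. On $[0,1]$ we also have $Q(v)\le2^{v-1}\le(1+v)/2$. Using this at both ends of the convolution gives, at that point,

$$\omega^2(1-\langle Q,Q\rangle)\ge6\int_0^{0.9}v\Big(1-\frac v{1.8}\Big)(1-v)\,dv=0.70875>\ln2.$$

By (32), $Q'<0$ there, a contradiction. This proves (10).

**The remaining poles.** By (8) and Theorem 1(ii), each half-plane $\mathrm{Re}\,s\le X$ contains only finitely many poles.

Suppose $s_*+i\tau$ were a pole for some real $\tau\ne0$. All residues equal one, so

$$\epsilon\int_0^\infty e^{(s_*-\epsilon)\omega}H(\omega)(1-\cos\tau\omega)\,d\omega\to0\qquad(\epsilon\downarrow0).$$

Since $1-\cos j\tau\omega\le j^2(1-\cos\tau\omega)$, every point $s_*+ij\tau$ with integer $j$ would be a pole. This is impossible. So, for some $\delta>0$, $s_*$ is the only pole in $\mathrm{Re}\,s\le s_*+\delta$.

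Near $s_*$, (11) is (8). Elsewhere in this half-plane, both fields in (11) equal $1+O(1/\ell)$.

Finally, suppose $h$ has finitely many poles. The only term of highest degree in (6) is $h'^2$, so Wiman–Valiron theory [15] excludes a transcendental $h$. Then $h=\sum_j(s-s_j)^{-1}$, and (24) makes $\mu$ equal to the number of poles, an integer. This completes the proof of Theorem 2.

## V. Discussion and conclusion

We have derived the three effects reported in [2] for the phase-suppressed Peregrine breather: the retardation, the recovery of the Peregrine shape and the subsequent cascade. They have a common cause. Amplitude and phase contribute equally to a double pole of $w_+$ at $t=iL$, and suppressing the phase halves its strength. At full strength the singularity reaches real time intact and produces one peak. At half strength it spreads into the infinitely many poles of a Painlevé transcendent. Each pole has residue one, which fixes the shape of each peak.

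For orientation, the deep-water unit of $x$ is $a_0/\varepsilon^3$, where $a_0$ is the carrier amplitude and $\varepsilon$ the steepness. The runs of [2] used $a_0=0.01$ m and a launching distance of 25 m.

| $\varepsilon$ | $L$ | Leading term of (12), using (10) | Retardation reported in [2] |
|---|---|---|---|
| 0.06 | 0.54 | 19–24 m | about 25 m |
| 0.07 | 0.86 | 14–17 m | about 15 m |

No parameter has been fitted. However, these values of $L$ are not large, so the comparison is only indicative and lies outside the theorems.

The theorems describe any fixed number of peaks as $L\to\infty$. They do not cover the limit $x\to\infty$ at fixed $L$, or the dark-soliton experiments of [2]. The cube-root law, and the predicted advance of the focus for $\kappa>1$, could be tested by varying the launching distance and the depth of the phase modulation.
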